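# Long Bars of Čech Filtrations in Normed Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Čech filtration of $n$ points in a $d$-dimensional normed space has only $O(n)$ bars whose death exceeds $1+\varepsilon$ times their birth. For a general norm, however, the constant supplied by nets or grids is at least $2^{\Omega(d\log d)}$. We lower it to $2^{O(d\log\log d)}$, in all degrees at once and over every field. For every Schatten norm, including the operator and nuclear norms, we obtain $2^{O(d)}$. No bound valid for all norms can be subexponential. The proof approximates an arbitrary Lipschitz function by a Morse function with few critical points, so it also applies to weighted filtrations and to the distance to a measure.

## 1 Introduction

Let $P$ be a set of $n$ points in $\mathbb R^d$. The union of the balls of radius $r$ centred at $P$ can have Betti numbers superlinear in $n$, but most of its homology disappears after a slight increase of $r$. The features used for inference are those that survive until radius $(1+\varepsilon)r$. Their number is also a lower bound on the size of any sufficiently accurate approximation of the filtration.

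This number is linear in $n$. That follows from the sparse filtrations of Sheehy [13], developed for arbitrary norms in [3], and a direct Euclidean proof is given by Edelsbrunner, Kahle and Kanazawa [8]. These arguments count the simplices spanned by a net. They give a constant $(2/\varepsilon)^{O(kd)}$ in degree $k$, hence $(2/\varepsilon)^{O(d^2)}$ over all degrees, and leave open the true dependence on the dimension.

Cubical grids, as used by Choudhary, Kerber and Raghvendra [6], do better. Counting faces of a grid gives a singly exponential bound when the unit ball contains a parallelepiped occupying a fraction $2^{-O(d)}$ of its volume, as it does for $\ell_p$. For a general norm the best fraction can be $d^{-\Omega(d)}$, by polarity from [9], and the resulting bound is $2^{O(d\log d)}$. To our knowledge, nothing better was known for general norms.

**Contributions.** Section 2 associates to a normed space a number $\kappa$. It is always $O(\log(1+d))$, and it is bounded by an absolute constant for the Schatten norms. For $0<\varepsilon\le1$ we prove the following.

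- Every 1-Lipschitz function is within $\delta$ of a Morse function with at most $(3\kappa/\delta)^d$ critical points in the unit ball (Theorem 3.4). In every normed space, this is optimal up to a factor $O(\kappa)$ in the base.
- The inclusion between the unions of balls of radii $r$ and $(1+\varepsilon)r$ factors, up to homotopy, through a complex with at most $n(18\kappa/\varepsilon)^d$ cells. Similar bounds hold for weighted Čech filtrations and the distance to a measure (Corollaries 4.2 and 4.3).
- Over all scales together, the Čech filtration has $O\big(n(96\kappa/\varepsilon)^d\log(2/\varepsilon)\big)$ bars of ratio greater than $1+\varepsilon$, whatever the spread of $P$ (Theorem 4.5).

Thus, for fixed $\varepsilon<1$, the best constant over all $d$-dimensional norms lies between $2^{\Omega(d)}$ and $2^{O(d\log\log d)}$. We do not remove the remaining factor $\log\log d$.

**Related techniques.** Long bars are bounded through the complexity of an approximating function in [7], which uses triangulations. We replace these by Gaussian smoothing, a standard tool in nonsmooth optimisation, and count critical points by the Kac–Rice method [2]. The summation over scales uses the greedy ordering as in [3].

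**Organisation of the paper.** Section 2 collects the results we quote. Section 3 constructs the Morse approximation, and Section 4 applies it to filtrations. Two lemmas are proved in the appendices.

## 2 Filtrations and normed spaces

Throughout, $\|\cdot\|$ is a norm on $\mathbb R^d$, with closed unit ball $K$ and dual norm $\|\cdot\|_*$. The vector $G$ is standard Gaussian in $\mathbb R^d$, and $C$ denotes an absolute constant. Homology is taken over an arbitrary field.

**Sublevel filtrations.** Call a continuous function $g\colon\mathbb R^d\to\mathbb R$ *coercive* if it tends to $+\infty$ at infinity. The homology of its sublevel sets $\{g\le t\}$ is then a $q$-tame persistence module. A *bar* of $g$ is an off-diagonal point $(b,e)$ of the persistence diagram, in any degree, counted with multiplicity.

We use the stability theorem in the following form [5]. If $f,g$ are coercive and $|f-g|\le\delta$, there is a partial matching between their bars that moves endpoints by at most $\delta$ and matches every bar of length greater than $2\delta$.

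For a finite set $P$, put $d_P(x)=\min_{p\in P}\|x-p\|$. By the persistent nerve lemma, the bars of $d_P$ are those of the Čech filtration of $P$.

**Morse functions.** Let $f$ be a coercive Morse function. For a regular value $c$, the set $\{f\le c\}$ is homotopy equivalent to a CW complex with one cell for each critical point it contains. Crossing a critical level attaches the corresponding cells [11]. In particular, for every $c$, the number of bars born at or before $c$ is at most the number of critical points in $\{f\le c\}$.

**A Gaussian parameter.** Define
$$
\kappa=\inf_{T\in GL_d}\ \mathbb E\|TG\|\cdot \operatorname{vol}(T^{-1}K)^{1/d}.
$$
This number does not depend on the choice of linear coordinates. The theorem of Lewis, Figiel–Tomczak-Jaegermann and Pisier [12, Chapters 2–3] states that some $T\in GL_d$ satisfies
$$
\mathbb E\|TG\|\cdot\mathbb E\|(T^{-1})^{\mathsf T}G\|_*\le Cd\log(1+d). \tag{1}
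$$

**Lemma 2.1.** *Every norm satisfies $1/4\le\kappa\le C\log(1+d)$. For $\ell_p^d$ with $1\le p<\infty$, we have $\kappa\le C\sqrt p$. For the Schatten $p$-norm on real square matrices, with $1\le p\le\infty$, we have $\kappa\le C$.*

These estimates are standard, and Appendix A gives the details.

## 3 Morse approximations

### 3.1 Definition

Fix $\delta>0$ and a function $g\colon\mathbb R^d\to\mathbb R$ that is 1-Lipschitz for $\|\cdot\|$. Since $3\pi/8>1$, we may choose linear coordinates in which $\ell=\mathbb E\|G\|$ satisfies
$$
\ell\,\operatorname{vol}(K)^{1/d}\le\frac{3\pi}{8}\,\kappa. \tag{2}
$$
Set $\sigma=\delta/(2\ell)$.

**Definition 3.1.** Let $(A_i,B_i)$, $1\le i\le d$, be independent and uniform in the open Euclidean unit disc. Put
$$
u(x)=\mathbb E\,g(x+\sigma G),\qquad
h(x)=\frac{\delta}{2d}\sum_{i=1}^d\Big(A_i\cos\frac{x_i}{\sigma}+B_i\sin\frac{x_i}{\sigma}\Big),
$$
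and let $f=u+h$.

The function $f$ is smooth. We have $|u-g|\le\sigma\ell=\delta/2$ and $|h|\le\delta/2$, so every realisation satisfies
$$
|f-g|\le\delta. \tag{3}
$$

### 3.2 Gradient and Hessian

For a symmetric matrix $H$, write $\|H\|_{S_1}$ for the sum of the absolute values of its eigenvalues. Bounding each eigenvalue of $\nabla^2u$ separately would lose a power of $d$ in the base of our final estimate. We bound their sum instead.

**Proposition 3.2.** *For every realisation of $f$ and every $x$,*
$$
|\det\nabla^2f(x)|\le\Big(\frac{\delta}{d\sigma^2}\Big)^d.
$$

*Proof.* The gradient of $g$ exists almost everywhere and satisfies $\|\nabla g\|_*\le1$. Put one derivative on $g$ and the other on the Gaussian kernel. This gives
$$
\partial_i\partial_ju(x)=\frac1\sigma\,\mathbb E\big[\partial_i g(x+\sigma G)\,G_j\big].
$$
Fix $x$, and choose an orthogonal matrix $O$ with $\operatorname{tr}(O\nabla^2u(x))=\|\nabla^2u(x)\|_{S_1}$. Since $OG$ has the same law as $G$,
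$$
\|\nabla^2u(x)\|_{S_1}
=\frac1\sigma\,\mathbb E\langle\nabla g(x+\sigma G),OG\rangle
\le\frac1\sigma\,\mathbb E\|OG\|
=\frac{\ell}{\sigma}=\frac{\delta}{2\sigma^2}.
$$
The matrix $\nabla^2h(x)$ is diagonal, with entries of absolute value at most $\delta/(2d\sigma^2)$. Hence $\|\nabla^2f(x)\|_{S_1}\le\delta/\sigma^2$. Apply the arithmetic–geometric mean inequality to the absolute values of the eigenvalues. ∎

**Proposition 3.3.** *Almost surely, $f$ is a Morse function. For each $x$, the vector $\nabla f(x)$ has a density bounded by $\big(4d\sigma/(\pi\delta)\big)^d$.*

*Proof.* We have
$$
\partial_if(x)=\partial_iu(x)+\frac{\delta}{2d\sigma}\Big(-A_i\sin\frac{x_i}{\sigma}+B_i\cos\frac{x_i}{\sigma}\Big).
$$
The expression in parentheses is the component of $(A_i,B_i)$ along a unit vector. Its density is $\frac2\pi\sqrt{1-t^2}\le\frac2\pi$. These components are independent as $i$ varies, which proves the density bound.

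The same formula shows that $(x,A,B)\mapsto\nabla f(x)$ is a submersion. By the parametric form of Sard's theorem, $0$ is a regular value of $\nabla f$ for almost every $(A,B)$. ∎

### 3.3 Number of critical points

**Theorem 3.4.** *Let $g$ be 1-Lipschitz, let $U\subset\mathbb R^d$ be bounded and open, and let $\delta>0$. There is a Morse function $f$ on $\mathbb R^d$ with $|f-g|\le\delta$ that has at most*
$$
\Big(\frac{3\kappa}{\delta}\Big)^d\,\frac{\operatorname{vol}(U)}{\operatorname{vol}(K)}
$$
*critical points in $U$.*

*Proof.* Take $f$ from Definition 3.1, and let $N$ be its number of critical points in $U$. The Kac–Rice inequality (Lemma B.1), with Propositions 3.2 and 3.3, gives
$$
\mathbb EN\le\operatorname{vol}(U)\Big(\frac{\delta}{d\sigma^2}\Big)^d\Big(\frac{4d\sigma}{\pi\delta}\Big)^d
=\operatorname{vol}(U)\Big(\frac{8\ell}{\pi\delta}\Big)^d.
$$
By (2), this is at most the claimed bound. Some realisation is Morse and has $N\le\mathbb EN$, and it satisfies (3). ∎

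**Example 3.5.** The dependence on $\delta$ is optimal for every norm. Let $\delta<1/8$, let $U$ be the interior of $K$, and let $P$ be a maximal $8\delta$-separated subset of $\frac12K$. Comparing volumes gives $|P|\ge(16\delta)^{-d}$.

Suppose that $f$ is smooth and $|f-d_P|\le\delta$. Then $f(p)\le\delta$ at each $p\in P$, while $f\ge3\delta$ on the sphere of radius $4\delta$ about $p$. So $f$ has a local minimum inside each of these spheres, and at least $(16\delta)^{-d}$ critical points in $U$.

## 4 Čech filtrations

### 4.1 Persistence at one scale

We say that a map has *size at most $N$* if it factors, up to homotopy, through a CW complex with at most $N$ cells. Its rank in homology, summed over all degrees, is then at most $N$ over every field.

**Proposition 4.1.** *Let $g$ be 1-Lipschitz and coercive, and let $s<t$. The inclusion $\{g\le s\}\subset\{g\le t\}$ has size at most*
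$$
\Big(\frac{9\kappa}{t-s}\Big)^d\,\frac{\operatorname{vol}\{g<t\}}{\operatorname{vol}(K)}.
$$

*Proof.* Apply Theorem 3.4 with $\delta=(t-s)/3$ and $U=\{g<t\}$. The resulting function $f$ is coercive. For a regular value $c\in(s+\delta,s+2\delta)$, we have
$$
\{g\le s\}\subset\{f\le c\}\subset U.
$$
The middle set has the homotopy type of a CW complex with one cell for each of its critical points. ∎

Let $P$ have $n$ points, let $w\colon P\to[0,\infty)$, and let $1\le q\le\infty$. The weighted Čech filtration of [1] consists of the sublevel sets of
$$
g_w(x)=\min_{p\in P}\big(\|x-p\|^q+w(p)^q\big)^{1/q},
$$
with a maximum in place of the sum when $q=\infty$. As observed in [1] for the Euclidean norm, $g_w$ is a minimum of 1-Lipschitz functions and is therefore 1-Lipschitz. The choice $w=0$ gives $d_P$.

**Corollary 4.2.** *For $r>0$ and $0<\varepsilon\le1$, the inclusion $\{g_w\le r\}\subset\{g_w\le(1+\varepsilon)r\}$ has size at most $n(18\kappa/\varepsilon)^d$.*

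*Proof.* Since $g_w\ge d_P$, the larger set has volume at most $n(2r)^d\operatorname{vol}(K)$. Apply Proposition 4.1. ∎

The same bound holds for the inclusion between the Vietoris–Rips complexes with diameter thresholds $r$ and $2(1+\varepsilon)r$. Indeed, this inclusion factors through the Čech complexes of radii $r$ and $(1+\varepsilon)r$.

Now let $\mu$ be a probability measure and $0<m<1$. The distance to $\mu$ of Chazal, Cohen-Steiner and Mérigot [4] is given by
$$
d_{\mu,m}(x)^2=\frac1m\int_0^m r_s(x)^2\,ds,\qquad
r_s(x)=\inf\{r\ge0:\mu(x+rK)>s\}.
$$
Each $r_s$ is 1-Lipschitz, so $d_{\mu,m}$ is too. Since $r_s$ is nondecreasing in $s$, we have $d_{\mu,m}\ge r_{m/2}/\sqrt2$. In particular, $d_{\mu,m}$ is coercive.

**Corollary 4.3.** *For $r>0$ and $0<\varepsilon\le1$, the inclusion $\{d_{\mu,m}\le r\}\subset\{d_{\mu,m}\le(1+\varepsilon)r\}$ has size at most $\frac2m(51\kappa/\varepsilon)^d$.*

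*Proof.* Put $t=(1+\varepsilon)r$. If $d_{\mu,m}(x)<t$, then $\mu(x+\sqrt2\,tK)>m/2$. A maximal disjoint family of these balls has fewer than $2/m$ members, and doubling their radii covers $\{d_{\mu,m}<t\}$. This set therefore has volume at most $\frac2m(4\sqrt2\,r)^d\operatorname{vol}(K)$. Proposition 4.1 concludes the proof, since $36\sqrt2<51$. ∎

### 4.2 Persistence over all scales

**Lemma 4.4.** *Let $g$ be 1-Lipschitz and coercive, let $\delta>0$, and let $s+2\delta<t$. The number of bars of $g$ with birth at most $s$ and length greater than $2\delta$ is at most*
$$
\Big(\frac{3\kappa}{\delta}\Big)^d\,\frac{\operatorname{vol}\{g<t\}}{\operatorname{vol}(K)}.
$$

*Proof.* Take $f$ from Theorem 3.4 with $U=\{g<t\}$. By stability, the bars in question inject into the bars of $f$ born at or before $s+\delta$. Their number is at most the number of critical points in $\{f\le s+\delta\}$, and this set lies in $U$. ∎

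**Theorem 4.5.** *Let $P$ be a set of $n$ points in a $d$-dimensional normed space, and let $0<\varepsilon\le1$. The number of bars $(b,e)$ of its Čech filtration with $e>(1+\varepsilon)b$ is at most*
$$
n+n\Big(7+\log_2\frac1\varepsilon\Big)\Big(\frac{96\kappa}{\varepsilon}\Big)^d.
$$
*For fixed $\varepsilon$, this is $2^{O(d\log\log d)}n$ for every norm, and $2^{O(d)}n$ when $\kappa$ is bounded.*

*Proof.* Exactly $n$ bars are born at $0$. We count the others according to the dyadic interval containing their birth.

Order $P$ greedily: choose $p_1$ arbitrarily, and let $p_i$ be a point farthest from $\{p_1,\dots,p_{i-1}\}$. Write $\lambda_i$ for this distance, with $\lambda_1=\infty$. The sequence $(\lambda_i)$ is nonincreasing.

Put $\eta=\varepsilon/8$, and fix $r=2^j$ with $j\in\mathbb Z$. Call $p_i$ *active* if $\eta r<\lambda_i\le8r$, and let $a_j$ be the number of active points. Let $N_j$ count the bars of $d_P$ with $b\in[r,2r)$ and $e>(1+\varepsilon)b$. We claim that
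$$
N_j\le a_j(96\kappa/\varepsilon)^d. \tag{4}
$$

The set $Q=\{p_i:\lambda_i>\eta r\}$ is an initial segment of the ordering, and $|d_P-d_Q|\le\eta r$. Each bar counted by $N_j$ has length greater than $8\eta r$. By stability, $N_j$ is at most the number of bars of $d_Q$ satisfying
$$
0<b\le3r,\qquad e-b>6\eta r. \tag{5}
$$
Since $3r+6\eta r<4r$, this number depends only on the filtration up to radius $4r$.

Let $Q'$ consist of the points of $Q$ within distance $8r$ of another point of $Q$. Up to radius $4r$, each point of $Q\setminus Q'$ contributes a separate convex component, hence only a bar born at $0$. If $Q'$ is empty, then $N_j=0$. Otherwise $d_Q$ and $d_{Q'}$ have equally many bars satisfying (5).

If two points of $Q$ are within distance $8r$, the later one is active. So every point of $Q'$ is within $8r$ of an active point, and
$$
\operatorname{vol}\{d_{Q'}<4r\}\le a_j(12r)^d\operatorname{vol}(K).
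$$
Apply Lemma 4.4 to $d_{Q'}$ with $s=3r$, $t=4r$ and $\delta=3\eta r$. It gives $N_j\le a_j(12\kappa/\eta)^d$, which is (4).

Finally, $p_i$ is active only when $\lambda_i/8\le2^j<\lambda_i/\eta$. This happens for at most $7+\log_2(1/\varepsilon)$ values of $j$. Summing (4) proves the bound, and Lemma 2.1 gives the last assertion. ∎

**Example 4.6.** The usual join construction shows that exponential growth is unavoidable. Let $d=2q\ge4$, and use the norm of $\ell_\infty^d$. In each of $q$ complementary coordinate planes, take the four points $(\pm1,\pm1)$. This gives $n=2d$ points, at distance $2$ within a plane and at distance $1$ between planes.

Axis-parallel boxes that meet pairwise have a common point. Hence, for $1/2\le r<1$, the Čech complex is the join of $q$ four-point discrete sets. This join is homotopy equivalent to a wedge of $3^q$ spheres of dimension $q-1$. At $r=1$ the complex becomes a simplex. There are therefore $3^{d/2}$ bars equal to $(1/2,1)$.

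## 5 Conclusion

In every normed space, the number of long Čech bars per point is at most $2^{O(d\log\log d)}$, and in some spaces it is $2^{\Omega(d)}$. The upper bound becomes singly exponential whenever $\kappa$ is bounded. At a single scale, the argument needs only a Lipschitz function and a bound on the volume of one sublevel set.

Two questions remain. The first is whether $\kappa$ can be replaced by an absolute constant. For $\ell_\infty^d$, a grid gives such a bound while our Gaussian estimate does not, so a positive answer may have to combine the two constructions. The second is algorithmic: we have bounded the number of cells, but not the cost of computing their attaching maps.

## A Supplementary results for Section 2

*Proof of Lemma 2.1.* Fix $T$, and put $L=T^{-1}K$ and $\ell=\mathbb E\|TG\|$. Markov's inequality gives $\mathbb P(G\in2\ell L)\ge1/2$. The Gaussian density is at most $1$, so $(2\ell)^d\operatorname{vol}(L)\ge1/2$. Thus $\kappa\ge1/4$.

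Let $B$ be the Euclidean unit ball and $h_L$ the support function of $L$. Urysohn's inequality [12] reads
$$
\operatorname{vol}(L)^{1/d}\le\operatorname{vol}(B)^{1/d}\,\frac{\mathbb E\,h_L(G)}{\mathbb E\|G\|_2}.
$$
We have $\operatorname{vol}(B)^{1/d}\le\sqrt{2\pi e/d}$ and $\mathbb E\|G\|_2\ge\sqrt{2d/\pi}$. Hence
$$
\kappa\le\frac6d\,\mathbb E\|TG\|\cdot\mathbb E\|(T^{-1})^{\mathsf T}G\|_*. \tag{6}
$$
Together with (1), this proves the general upper bound.

For $\ell_p^d$, take $T=I$. Then $\mathbb E\|G\|_p\le C\sqrt p\,d^{1/p}$, while
$$
\operatorname{vol}(K)^{1/d}=\frac{2\,\Gamma(1+1/p)}{\Gamma(1+d/p)^{1/d}}\le2\Big(\frac{ep}{d}\Big)^{1/p}\le Cd^{-1/p}.
$$

For $N\times N$ matrices, $d=N^2$, and a standard Gaussian matrix has expected operator norm at most $2\sqrt N$ [10]. Its expected Schatten $p$-norm is therefore at most $2N^{1/2+1/p}$. Multiplying this by the corresponding bound for the conjugate exponent gives $4d$. By (6), $\kappa\le24$. ∎

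## B Supplementary results for Section 3

**Lemma B.1.** *Let $f$ be a random smooth function on $\mathbb R^d$ that is almost surely Morse. Suppose that $|\det\nabla^2f|\le D$ everywhere, and that each $\nabla f(x)$ has a density bounded by $\rho$. Then the number $N$ of critical points in a bounded open set $U$ satisfies $\mathbb EN\le D\rho\operatorname{vol}(U)$.*

*Proof.* For $t>0$, put
$$
I_t=(2t)^{-d}\int_U\mathbf 1\{\nabla f(x)\in(-t,t)^d\}\,|\det\nabla^2f(x)|\,dx.
$$
Fubini's theorem gives $\mathbb EI_t\le D\rho\operatorname{vol}(U)$.

Fix a Morse realisation and finitely many of its critical points in $U$. They have disjoint neighbourhoods in $U$, each mapped diffeomorphically by $\nabla f$ onto a neighbourhood of $0$. For small $t$, a change of variables shows that each contributes exactly $1$ to $I_t$. Thus $N\le\liminf_{k\to\infty}I_{1/k}$, and Fatou's lemma finishes the proof. ∎
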